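\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The optimal range in the Ambrosetti-Prodi theorem\\ for non-selfadjoint elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a uniformly elliptic operator in non-divergence form. We determine all Lipschitz functions $f$ for which the Dirichlet operator $u\mapsto -Lu-f(u)$ is a global fold. Earlier results required the slopes of $f$ to exceed the principal eigenvalue only slightly. We find the exact threshold, and show that its infimum over the admissible lower slopes is the value of an optimal partition problem. The threshold may lie on either side of the real part of the second eigenvalue. As soon as a convex nonlinearity crosses it, the number of solutions becomes unbounded as the right-hand side varies. No unique continuation property is assumed.
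\end{abstract}

\section{Introduction}

We are interested in the exact number of solutions of the Dirichlet problem
\begin{equation}\label{princ}
-Lu=f(u)+g(x)\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
where $\Omega\subset\RR^n$ is a bounded $C^{1,1}$ domain and $L$ is an elliptic operator in non-divergence form. For $L=\Delta$, the theorem of Ambrosetti and Prodi \cite{AP}, \cite{MM} gives zero, one or two solutions when $f$ is strictly convex and its slopes cross the first eigenvalue and stay below the second. Sirakov, Tomei and Zaccur \cite{STZ} proved the same for non-selfadjoint $L$, provided the slopes stay below some constant $B$ close to the principal eigenvalue. As Pasinato and Sirakov \cite{PS} recently pointed out, the optimal range has remained unknown.

Here we find this range. We also prove the converse, and so obtain a necessary and sufficient condition on $f$ for the Ambrosetti-Prodi picture to hold.\medskip

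We turn to the precise statements. Let
$$
Lu=\mathrm{tr}(A(x)D^2u)+\beta(x)\cdot\nabla u+c(x)u,
$$
where $A\in C(\overline\Omega)$ is symmetric and positive definite and $\beta,c$ are bounded and measurable. Fix $p>1$ with $n\le p<\infty$, and set
$$
X=\{u\in W^{2,p}(\Omega): u=0\mbox{ on }\partial\Omega\},\qquad Y=L^p(\Omega).
$$
Let $\lambda_1=\lambda_1(L,\Omega)$ be the principal eigenvalue of $-L$, let $\phi_1$ and $\phi_1^*$ be principal eigenfunctions of the operator and of its adjoint, and let $Z=\{z\in Y:\int_\Omega z\phi_1^*=0\}$. Then $Y=Z\oplus\RR\phi_1$. For a Lipschitz function $f:\RR\to\RR$ we write
$$
f[s,t]=\frac{f(t)-f(s)}{t-s},\qquad a=\inf_{s\ne t}f[s,t],\qquad b=\sup_{s\ne t}f[s,t],
$$
and we define $F:X\to Y$ by $F(u)=-Lu-f(u)$. We say that $F$ is a {\it global fold} if there are a Banach space $E$ and homeomorphisms $\Phi_1:E\times\RR\to X$, $\Phi_2:Y\to E\times\RR$ such that
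\begin{equation}\label{normal}
(\Phi_2\circ F\circ\Phi_1)(z,t)=(z,-|t|).
\end{equation}

A {\it nodal pair} $(V,v)$ consists of a potential $V\in L^\infty(\Omega)$ and a sign-changing function $v\in X$ such that $Lv+Vv=0$. For $a<\lambda_1$ we set
$$
B(a)=\inf\{\esssup V:\ (V,v)\mbox{ is a nodal pair and }V\ge a\}.
$$

\begin{theorem}\label{main}
For every Lipschitz function $f$ the following are equivalent.
\begin{enumerate}[(i)]
\item $F$ is a global fold.
\item Some point of $Y$ has two preimages under $F$, and no point has three.
\item $f$ is convex or concave, $a<\lambda_1<b\le B(a)$, and $F$ is not constant on any segment in $X$.
\end{enumerate}
If these conditions hold and $f$ is convex, then \eqref{normal} holds with $E=Z$ and $\Phi_2(z+t\phi_1)=(z,t-T(z))$, where $T:Z\to\RR$ is concave and continuous. If in addition $b$ is not an eigenvalue of $-L$, in particular if $b<B(a)$, then for each $z\in Z$ we have, in $X$,
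\begin{equation}\label{asym}
\lim_{t\to-\infty}\frac{\Phi_1(z,t)}{t}=\frac{\phi_1}{\lambda_1-a},\qquad
\lim_{t\to+\infty}\frac{\Phi_1(z,t)}{t}=\frac{\phi_1}{b-\lambda_1}.
\end{equation}
\end{theorem}

Thus, in the convex case, \eqref{princ} with $g=z+t\phi_1$ has exactly two solutions for $t<T(z)$, one for $t=T(z)$, and none for $t>T(z)$. The concave case is reduced to the convex one by replacing $u$ by $-u$ and $f(s)$ by $-f(-s)$, which does not change $a$ and $b$.

The last condition in (iii) is explicit. For convex $f$ with $a<\lambda_1<b\le B(a)$, Proposition \ref{segments} shows that it fails exactly in the following two cases.\smallskip

\noindent$\mathbf{(S1)}$ $f$ is affine with slope $\lambda_1$ on a nondegenerate interval containing $0$.\smallskip

\noindent$\mathbf{(S2)}$ $b=B(a)$ is an eigenvalue of $-L$, $f$ is affine on some half-line $[s_0,\infty)$, and either $s_0\le0$ or an eigenfunction for $b$ has compact support in $\Omega$.\smallskip

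\noindent The first case is the one excluded in \cite{STZ}. Neither occurs if $f$ is strictly convex.

The next theorem describes the threshold. Let
$$
B_*=\inf\big\{\max\{\lambda_1(L,\omega_1),\lambda_1(L,\omega_2)\}:\ \omega_1,\omega_2\mbox{ disjoint subdomains of }\Omega\big\}.
$$

\begin{theorem}\label{threshold}
The function $B$ is finite and nondecreasing on $(-\infty,\lambda_1)$, and
$$
\lambda_1<B_*=\lim_{a\to-\infty}B(a).
$$
Every real eigenvalue of $-L$ other than $\lambda_1$ is at least $B(a)$. If $B$ takes the same value at two points, this value is an eigenvalue of $-L$.
\end{theorem}

Consequently, {\it the best constant $B(L,\Omega)$ in the theorem of \cite{STZ} is $B_*$}, and the best constant for a given lower slope $a$ is $B(a)$. For selfadjoint $L$, the min-max principle gives the familiar identity $B_*=\lambda_2$ (see \cite{HHT}), so $B(a)=\lambda_2$ for all $a$. In general the threshold is not the real part of the second eigenvalue. Section \ref{examples} gives an example in which it is smaller and depends on $a$, and another in which it is more than twice as large.

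When the conditions of Theorem \ref{main} fail, we have the following.

\begin{theorem}\label{many}
Assume $a<\lambda_1<b$.
\begin{enumerate}[(i)]
\item If $f$ is convex or concave and $b>B(a)$, then for every $N$ there is $g\in L^\infty(\Omega)$ for which \eqref{princ} has at least $N$ solutions.
\item If $f$ is neither convex nor concave, there is $g\in L^\infty(\Omega)$ for which \eqref{princ} has at least three solutions.
\end{enumerate}
\end{theorem}

We now compare these results with earlier work. The description of $F$ as a fold goes back to Berger and Podolak \cite{BP} and rests on a global Lyapunov-Schmidt decomposition. Such a decomposition was built for non-divergence operators in \cite{STZ}, and in an abstract setting by Calanchi and Tomei \cite{CT}. In the non-selfadjoint case both constructions require $b-\lambda_1$ to be small. Pasinato and Sirakov \cite{PS} obtained exact multiplicity for Hamilton-Jacobi-Bellman operators by degree theory, again under a smallness condition. We do not treat fully nonlinear operators.

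The necessity of convexity was proved for the Laplacian by Calanchi, Tomei and Zaccur \cite{CTZ}. For smooth $f$ with $b<\lambda_2$, under genericity and nonresonance hypotheses, they find a point with four preimages. Theorem \ref{many}(ii) gives three, without those hypotheses and for every $L$. For $L=\Delta$ and $b>\lambda_2$ there are many results on additional solutions, see \cite{So}. In particular, Molle and Passaseo \cite{MP} show that their number tends to infinity with the number of eigenvalues crossed. In Theorem \ref{many}(i), on the other hand, $f$ is fixed and only $g$ varies. We are not aware of such a statement even for the Laplacian.

The maps $\Phi_1,\Phi_2$ are described in \cite{STZ}, in parentheses, as bi-Lipschitz. We claim only that they are homeomorphisms, and for $f\in C^1$ they cannot both be bi-Lipschitz. Indeed, $F$ then has a critical point $u_0$, near which no inequality $\|F(u)-F(u_0)\|\ge \epsilon\|u-u_0\|$ holds, whereas the map $(z,t)\mapsto(z,-|t|)$ satisfies such an inequality near each of its points.\smallskip

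Section \ref{sec:linear} is devoted to the linear theory and to Theorem \ref{threshold}. Its main result, Proposition \ref{perturb}, moves the potential of a nodal pair strictly inside the interval $(a,b)$. In Section \ref{sec:fold} we construct the fold without any Lyapunov-Schmidt decomposition. There we use the argument of \cite{STZ} which excludes three ordered preimages, and a degree count in the spirit of \cite{AH}, \cite{Da}, \cite{PS}. In Section \ref{sec:many} we produce points with many preimages by treating $u$ as a control in the equation $F(u+w)=F(u)$. The rapidly oscillating functions used there are borrowed from the relaxation of control problems \cite{Wa}, and are related to the two-valued potentials of \cite{CTZ}. Theorems \ref{main} and \ref{many} are deduced in Section \ref{sec:proof}.

\section{The threshold}\label{sec:linear}

Potentials are always bounded, and relations between measurable functions hold almost everywhere. We write $C_0$ for the space of continuous functions on $\overline\Omega$ which vanish on $\partial\Omega$. The embedding $X\subset C_0$ is compact. A potential $V$ is {\it interior} (to $(a,b)$) if $a<\essinf V$ and $\esssup V<b$.

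\subsection{Preliminaries on principal eigenvalues}

For a subdomain $\omega\subset\Omega$, the number $\lambda_1(L+V,\omega)$ is the supremum of all $\lambda$ for which $(L+V+\lambda)\phi\le0$ in $\omega$ for some positive $\phi\in W^{2,n}_{\rm loc}(\omega)$. We omit $\omega$ if $\omega=\Omega$. The following facts are standard; see \cite{BNV}, \cite[Chapter 9]{GT}, and the summary in \cite{STZ}.

\begin{enumerate}[(F1)]
\item $\lambda_1(L+V,\omega)$ is nonincreasing in $V$ and in $\omega$, and it decreases strictly if $V$ increases on a subset of $\omega$ of positive measure. It is the limit of the principal eigenvalues of an exhaustion of $\omega$ by smooth subdomains. If $\omega'\subset\omega$ and $|\omega\setminus\omega'|\ge\delta>0$, then $\lambda_1(L+V,\omega')\ge\lambda_1(L+V,\omega)+\eta$, where $\eta>0$ depends on $\delta$ but not otherwise on $\omega'$.
\item If $\phi\in W^{2,n}_{\rm loc}(\omega)\cap C(\overline\omega)$ is positive somewhere, $\phi\le0$ on $\partial\omega$ and $(L+V+\lambda)\phi\ge0$ in $\omega$, then $\lambda_1(L+V,\omega)\le\lambda$.
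\item $L+V:X\to Y$ is Fredholm of index zero, and the spectrum of $-L-V$ is discrete. The number $\lambda_1(L+V)$ is a simple eigenvalue with a positive eigenfunction, and the adjoint has a nonnegative eigenfunction for it in $L^{p'}(\Omega)$. The other eigenvalues have larger real part, and their real eigenfunctions change sign. If $\lambda_1(L+V)>0$, then $(-L-V)^{-1}$ preserves positivity and its $L^\infty$ norm is controlled by the $L^n$ norm of the data. The same holds in smooth subdomains.
\item For $w\in X$ we have $\|w\|_X\le C(\|Lw\|_Y+\|w\|_\infty)$. If $Lw$ is bounded, then $w\in W^{2,r}(\Omega)$ for all $r<\infty$ and $\|w\|_{C^{1,\alpha}}\le C(\|Lw\|_\infty+\|w\|_\infty)$ for $\alpha<1$. Nonnegative supersolutions of $L+V$ satisfy the strong maximum principle and the Hopf lemma.
\end{enumerate}

\subsection{Nodal pairs and adjoint solutions}

Let $\KK(V)$ be the finite-dimensional space of all $\psi\in L^{p'}(\Omega)$ such that $\int_\Omega\psi\,(L+V)w=0$ for every $w\in X$. Its annihilator is the range of $L+V$. We have neither continuity nor unique continuation for elements of $\KK(V)$, and use instead the following form of the strong maximum principle.

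\begin{lemma}\label{adjoint}
Let $\psi\in\KK(V)$ be nonnegative in a subdomain $\omega$. If $\lambda_1(L+V,\omega)<0$, or if $\psi$ vanishes on a subset of $\omega$ of positive measure, then $\psi=0$ in $\omega$.
\end{lemma}

\begin{proof}
In the first case, take a smooth subdomain $\omega'\Subset\omega$ with $\lambda=\lambda_1(L+V,\omega')<0$, and let $\phi>0$ be its principal eigenfunction. For $\kappa>0$ and $s\ge0$ set $\gamma(s)=s^2/(s+\kappa)$. This function is convex, $\gamma(0)=\gamma'(0)=0$, and $0\le s\gamma'-\gamma\le\kappa$. Hence $\gamma(\phi)$, extended by zero, belongs to $X$, and in $\omega'$
\begin{align*}
(L+V)\gamma(\phi)&=\gamma''(\phi)A\nabla\phi\cdot\nabla\phi+|\lambda|\phi\gamma'(\phi)-(c+V)\big(\phi\gamma'(\phi)-\gamma(\phi)\big)\\
&\ge|\lambda|\phi\gamma'(\phi)-C\kappa .
\end{align*}
Multiply by $\psi$, integrate and let $\kappa\to0$. We get $\int_{\omega'}\psi\phi\le0$, so $\psi=0$ in $\omega'$. By (F1), such subdomains exhaust $\omega$.

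In the second case, $\psi$ vanishes on a compact set $E$ of positive measure contained in a ball $D\subset\omega$. Thus $\psi\in\KK(V+M\chi_E)$ for every $M$. Take a constant $m\ge1+|c|+|V|$, and let $z>0$ solve $(-L+m)z=\chi_E$ in $D$, $z=0$ on $\partial D$. If $M\min_Ez\ge1$, then $(L+V+M\chi_E)z\ge z$. By (F1) and (F2), $\lambda_1(L+V+M\chi_E,\omega)\le-1$, and the first case applies.
\end{proof}

For a nodal pair $(V,v)$ we have $v\in C^1(\overline\Omega)$, and we set
$$
S=\{x\in\Omega:v(x)\ne0\},\qquad\Gamma=\{x\in\Omega:v(x)=0,\ \nabla v(x)\ne0\}.
$$
The set $S\cup\Gamma$ is open. The set $\Gamma$ has measure zero, and is locally a $C^1$ hypersurface separating $\{v>0\}$ from $\{v<0\}$. The components of $S$ are the {\it nodal domains}. By (F2),
\begin{equation}\label{nodal}
\lambda_1(L+V,D)\le0\qquad\mbox{for each nodal domain }D.
\end{equation}

\begin{lemma}\label{reduce}
Let $(V,v)$ be a nodal pair, $\omega$ a component of $S\cup\Gamma$, and $\mu\in\RR$ not an eigenvalue of $-L$. Set $\hat v=v\chi_\omega$ and $\hat V=V\chi_\omega+\mu(1-\chi_\omega)$. Then $(\hat V,\hat v)$ is a nodal pair, and each nonzero $\psi\in\KK(\hat V)$ takes both signs on subsets of $\omega$ of positive measure.
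\end{lemma}

We call the pairs obtained in this way {\it reduced}. For a reduced pair, $S\cup\Gamma$ is connected.

\begin{proof}
Suppose $h\in W^{1,p}(\Omega)$ is continuous and vanishes on $\partial\omega\cap\Omega$. Approximating $h$ by $(|h|-\epsilon)^+\operatorname{sgn}h$, we see that $h\chi_\omega\in W^{1,p}(\Omega)$, with gradient $\chi_\omega\nabla h$. This applies to $v$ and to its first derivatives. So $\hat v\in X$ and $(L+\hat V)\hat v=0$.

Let $D\subset\omega$ be a nodal domain. Since $D\ne\Omega$, some ball in $D$ touches $\partial D$ at a point $y\in\Omega$. By the Hopf lemma $y\in\Gamma$, so $y\in\omega$ and $v$ changes sign in $\omega$. In particular $|\omega\setminus D|>0$, and $\lambda_1(L+\hat V,\omega)<0$ by \eqref{nodal} and (F1). If $\psi\in\KK(\hat V)$ has one sign in $\omega$, it vanishes there by Lemma \ref{adjoint}. Then $\psi\in\KK(\mu)=\{0\}$.
\end{proof}

\begin{prop}\label{perturb}
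Let $a<\lambda_1$, and let $(V,v)$ be a nodal pair with $a\le V\le b$ and $V\not\equiv b$ on $S$. Suppose that $\esssup V<b$, or that $\essinf V>a$, or that $V$ is continuous on $S$. Then there is a nodal pair whose potential is interior to $(a,b)$.
\end{prop}

\begin{proof}
Choose a nodal domain $D_0$ on which $V\not\equiv b$. Apply Lemma \ref{reduce} to the component which contains $D_0$, with $\mu\in(a,b)$. The hypotheses are preserved, so we may assume that the pair is reduced.\smallskip

\noindent{\bf Step 1:} If $\psi\in\KK(V)$ satisfies
\begin{equation}\label{mult}
v\psi\ge0\ \mbox{ on }\{V>a\},\qquad v\psi\le0\ \mbox{ on }\{V<b\},
\end{equation}
then $\psi=0$.

Let $D$ be a nodal domain. By \eqref{nodal} and $a<\lambda_1$, we have $V\not\equiv a$ in $D$. If $V\equiv b$ in $D$, then $\psi$ has one sign in $D$. We claim that $\psi=0$ in $D$ otherwise.

If $\esssup V<b$, then $\psi$ has one sign in $D$ and vanishes on $D\cap\{V>a\}$, so Lemma \ref{adjoint} applies. The case $\essinf V>a$ is the same, with the set $D\cap\{V<b\}$. If $V$ is continuous on $S$, then $a<V<b$ on a nonempty open subset of $D$, where $\psi$ vanishes. Moreover, each point of $D$ is the center of a ball in which $V>a$ or $V<b$, and in that ball $\psi$ has one sign. The claim follows by applying Lemma \ref{adjoint} along chains of such balls.

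So $\psi$ has one sign in each nodal domain, and vanishes in $D_0$. Let $y\in\Gamma$, and suppose that $\psi$ vanishes in one of the two nodal domains adjacent to $y$. Then $\psi$ has one sign in a neighborhood of $y$. By Lemma \ref{adjoint} it vanishes near $y$, and then also in the other nodal domain. Since $S\cup\Gamma$ is connected, $\psi=0$ on $S$. By Lemma \ref{reduce}, $\psi=0$.\smallskip

\noindent{\bf Step 2:} Perturbation of the pair.

Define $\Lambda:L^\infty(\Omega)\to\KK(V)^*$ by $\Lambda(h)\psi=\int_\Omega hv\psi$. This map is onto, since no nonzero $\psi\in\KK(V)$ vanishes on $S$. We claim that $\Lambda(W-V)=0$ for some interior $W$. Otherwise we separate the origin from a convex subset of $\KK(V)^*$, and find $\psi\ne0$ such that $\int_\Omega(W-V)v\psi\le0$ for all interior $W$, hence for all $W$ with $a\le W\le b$. Taking $W=b$ where $v\psi>0$ and $W=a$ elsewhere gives \eqref{mult}, contradicting Step 1.

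Thus $(L+V)\zeta+(W-V)v=0$ for some $\zeta\in X$ and some interior $W$. Since $\Lambda$ is onto, the smooth map $(Q,w)\mapsto(L+Q)w$ from $L^\infty(\Omega)\times X$ to $Y$ has surjective derivative at $(V,v)$. By Lyusternik's theorem \cite{IT}, each vector in the kernel of this derivative is tangent to the zero set of the map. So there are zeros of the form
$$
(V_\tau,v_\tau)=(V,v)+\tau(W-V,\zeta)+o(\tau).
$$
For small $\tau>0$, the function $v_\tau$ changes sign and $V_\tau$ is interior.
\end{proof}

In particular, for $a<\lambda_1$,
\begin{equation}\label{crit}
b>B(a)\iff\mbox{some nodal pair has a potential interior to }(a,b).
\end{equation}

\subsection{Proof of Theorem \ref{threshold}}

Clearly $B$ is nondecreasing. Constant potentials give the bound by real eigenvalues. Applying \eqref{nodal} to two nodal domains, we get $B(a)\ge B_*$. Of two disjoint subdomains, one has measure at most $|\Omega|/2$, so $B_*>\lambda_1$ by (F1). These last two arguments are taken from \cite{STZ}.\smallskip

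\noindent{\bf Step 1:} $B(a)$ is finite.

Set $e=1+M(-L-a)^{-1}1$ with $M\ge\|c+a\|_\infty$. Then $e\ge1$, and $m=(-L-a)e$ is bounded and nonnegative. Take disjoint closed balls $D_1,D_2\subset\Omega$. Let $z$ be the continuous function which equals $e$ on $D_1$, $-e$ on $D_2$ and $0$ on $\partial\Omega$, and solves $(L+a)z=0$ in the rest of $\Omega$. Let $\gamma$ be smooth, odd and concave on $[0,\infty)$, with $\gamma(s)=s$ on $[0,1/4]$ and $\gamma$ constant on $[1/2,\infty)$.

Put $\theta=z/e$ and $v=e\gamma(\theta)$. Near each $D_i$ the function $v$ is a multiple of $e$. Hence $v\in X$, it changes sign, and
$$
(-L-a)v=\big(\gamma(\theta)-\theta\gamma'(\theta)\big)m-e\gamma''(\theta)A\nabla\theta\cdot\nabla\theta .
$$
The right-hand side is bounded, has the sign of $v$, and vanishes where $|\theta|\le1/4$. Elsewhere $|v|\ge1/4$. So $-Lv=Vv$ for a bounded $V\ge a$.\smallskip

\noindent{\bf Step 2:} If $b>B_*$, then $B(a)\le b$ for some $a$.

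By (F1) there are smooth subdomains $\omega_1,\omega_2\Subset\Omega$ with disjoint closures and $\lambda_1(L,\omega_i)<b$. Let $\varphi_i$ be their principal eigenfunctions. Fix $m\ge1+\|c\|_\infty$, and let $G_i$ be the inverse of $-L+m$ in $\omega_i$ with Dirichlet conditions. Then $b+m>0$ and $(b+m)G_i\varphi_i\ge(1+2\delta)\varphi_i$ for some $\delta>0$. Set $E_i=\{\varphi_i\ge\kappa\}$ and $h_i=\varphi_i\chi_{E_i}$. By (F3), $\|G_i(\varphi_i-h_i)\|_\infty=o(\kappa)$ as $\kappa\to0$. We can therefore fix a small $\kappa$ such that
\begin{equation}\label{margin}
(b+m)G_ih_i\ge h_i+\delta\kappa\qquad\mbox{on }E_i .
\end{equation}

Let $\chi$ be the indicator function of $\Omega\setminus(\omega_1\cup\omega_2)$. For $M>0$, let $z_i\in X$ solve $(-L+m+M\chi)z_i=h_i$. By the maximum principle, $0\le z_i\le C$ uniformly in $M$, and $z_i\ge G_ih_i$ in $\omega_i$.

Take $r>0$ with $3r<\dist(\omega_1,\omega_2\cup\partial\Omega)$, and set $U=\{\dist(\cdot,\omega_1)<2r\}$. If $x_0\in\partial U$, then $\chi=1$ in the ball of radius $r$ centered at $x_0$. Comparing $z_2$ in this ball with $C(|x-x_0|^2/r^2+C'/M)$, for a large $C'$ independent of $M$, we get $z_2(x_0)\le CC'/M$. Since $h_2=0$ in $U$, the same bound holds throughout $U$. So $z_2\to0$ uniformly in $\omega_1$ as $M\to\infty$, and likewise $z_1\to0$ uniformly in $\omega_2$.

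For large $M$, by \eqref{margin}, the function $v=z_1-z_2$ satisfies $(b+m)v\ge h_1>0$ on $E_1$ and $(b+m)v\le-h_2<0$ on $E_2$. It forms a nodal pair with
$$
V=-m-M\chi+\frac{h_1-h_2}{v},
$$
where the quotient is taken to be zero outside $E_1\cup E_2$. Finally, $-m-M\le V\le b$.\smallskip

\noindent{\bf Step 3:} If $a_1<a_2$ and $B(a_1)=B(a_2)=b$, then $b$ is an eigenvalue.

Take a minimizing sequence $(V_j,v_j)$ for $B(a_2)$ with $\|v_j\|_\infty=1$. Along a subsequence, $V_j\to V$ weakly-$*$ and $v_j\to v\ne0$ in $C^1(\overline\Omega)$, where $a_2\le V\le b$ and $(L+V)v=0$. If $v$ had one sign, then by the Hopf lemma so would $v_j$ for large $j$. Hence $(V,v)$ is a nodal pair. If $V\not\equiv b$ on $S$, Proposition \ref{perturb} for the interval $(a_1,b)$ gives $B(a_1)<b$, a contradiction. So $-Lv=bv$.\qed

\subsection{Two examples}\label{examples}

\noindent{\bf A threshold below the rest of the spectrum.} Let $\Omega\subset\RR^2$ be a smooth domain for which the second Dirichlet eigenvalue $\lambda_2$ of $-\Delta$ is simple, with eigenfunction $\phi$. Take a small disc $D\Subset\{\phi>0\}$ around a point where $\nabla\phi\ne0$, and a plane wave $h$ such that $\Delta h+\lambda_2h=0$ and $\nabla^\perp\phi\cdot\nabla h>0$ in $D$. For $0\le\eta\in C_c^\infty(D)$, $\eta\not\equiv0$, set
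$$
L=\Delta+\epsilon\,\eta\,\nabla^\perp\phi\cdot\nabla .
$$
Then $-L\phi=\lambda_2\phi$. For small $\epsilon>0$, perturbation theory shows that $\lambda_2$ remains algebraically simple, and that all eigenvalues other than $\lambda_1$ and $\lambda_2$ have real part larger than $\lambda_2$. Also, the adjoint eigenfunction $\psi$ for $\lambda_2$ can be taken uniformly close to $\phi$.

We claim that the open set $E=\{\phi\psi<0\}$ is not empty. Otherwise $\psi$ vanishes on the nodal set of $\phi$. In the nodal domain $\{\phi<0\}$ it is then a Dirichlet eigenfunction of $-\Delta$ for the principal eigenvalue $\lambda_2$, so $\psi=k\phi$ there for some constant $k$. By analyticity, $w=\psi-k\phi$ has compact support in $D$. It satisfies $\Delta w+\lambda_2w=\epsilon\operatorname{div}(\eta\psi\nabla^\perp\phi)$. Testing with $h$ gives $\int_D\eta\psi\nabla^\perp\phi\cdot\nabla h=0$, which is impossible since $\psi>0$ in $D$.

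The eigenvalue $\lambda_2(\tau)$ of $-L+\tau\chi_E$ near $\lambda_2$ is real, and $\lambda_2'(0)=\int_E\phi\psi/\int_\Omega\phi\psi<0$. Its eigenfunction forms a nodal pair with the potential $\lambda_2(\tau)-\tau\chi_E$. Hence $B(a)<\lambda_2$ for all $a<\lambda_1$, and $B$ is strictly increasing by Theorem \ref{threshold}. For convex $f$ with $B(a)<b<\lambda_2$, the number of solutions of \eqref{princ} is thus unbounded, although $\lambda_1$ is the only eigenvalue with real part at most $b$.\medskip

\noindent{\bf A threshold above the real part of the second eigenvalue.} Let $\Omega$ be the unit disc and $L=\Delta+M\partial_\theta$. The eigenvalues of $-L$ are $j_{m,k}^2\pm imM$, where $j_{m,k}$ are the zeros of the Bessel functions. After $\lambda_1$, the smallest real part is $j_{1,1}^2\approx14.7$. Nevertheless,
$$
B_*\le B(a)\le j_{0,2}^2\approx30.5,\qquad B_*\to j_{0,2}^2\quad\mbox{as }M\to\infty .
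$$
The upper bound follows from Theorem \ref{threshold}. For the limit we argue as in \cite{BHN}. Suppose $B_*<b$ along a sequence $M\to\infty$. Principal eigenfunctions $w_1,w_2$ of suitable disjoint smooth subdomains, extended by zero and normalized in $L^2$, satisfy $\int|\nabla w_i|^2\le b$ and $-\Delta w_i-M\partial_\theta w_i\le bw_i$ in the sense of distributions. Their weak limits in $H_0^1(\Omega)$ satisfy $\partial_\theta w_i\ge0$, so they are radial. They have unit $L^2$ norms, and their product vanishes. The min-max principle for radial functions gives $j_{0,2}^2\le b$.

\section{Construction of the fold}\label{sec:fold}

Throughout this section $f$ is convex and $a<\lambda_1<b\le B(a)$. We set $G=(-L-a)^{-1}$ and adopt the convention $f[s,s]=a$. As $\sigma\to\infty$,
\begin{equation}\label{blow}
f_\sigma(s):=\frac{f(\sigma s)}{\sigma}\longrightarrow f_\infty(s):=\max\{as,bs\}\qquad\mbox{locally uniformly.}
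\end{equation}
For each $\lambda\in(a,b)$ there is $M$ such that $f(s)\ge\lambda s-M$ on $\RR$.

\subsection{Ordered preimages}

\begin{prop}\label{segments}
The map $F$ is constant on some segment if and only if $\mathbf{(S1)}$ or $\mathbf{(S2)}$ holds. If it is not, then any two distinct preimages of a point are strictly ordered in $\Omega$, and no point has three preimages.
\end{prop}

\begin{proof}
Let $F(u+v)=F(u)$ with $v\ne0$. Then $(L+V)v=0$ for $V=f[u,u+v]$, and $V$ is continuous on $S=\{v\ne0\}$. If $v$ does not change sign, it has a strict sign in $\Omega$ and $\lambda_1(L+V)=0$. If $v$ changes sign, then $b=B(a)$, and $V\equiv b$ on $S$ by Proposition \ref{perturb} and \eqref{crit}. In the latter case $-Lv=bv$, the function $f$ is affine between $u(x)$ and $u(x)+v(x)$ for each $x$, and $F$ is constant on the segment from $u$ to $u+v$.

So if $F$ is constant on no segment, preimages are strictly ordered. Suppose $u_1<u_2<u_3$ have the same image. By convexity $f[u_1,u_2]\le f[u_2,u_3]$, and both potentials give principal eigenvalue zero. By (F1) they coincide. Hence $f$ is affine on each $[u_1(x),u_3(x)]$, and $F$ is constant on the segment from $u_1$ to $u_3$, a contradiction.

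Now let $F$ be constant on the segment from $u$ to $u+v$. Then $f$ is affine between $u(x)$ and $u(x)+v(x)$ for each $x$. If $v$ has a strict sign, these intervals overlap for nearby points, so $V$ is constant, and $V=\lambda_1$. Letting $x\to\partial\Omega$ we obtain $\mathbf{(S1)}$. If $v$ changes sign, then $V\equiv b$ on $S$. By convexity, $f$ has slope $b$ on a maximal half-line $[s_0,\infty)$, and $u\ge s_0$ on $S$. If $s_0>0$, this forces $S\Subset\Omega$. So $\mathbf{(S2)}$ holds.

Conversely, under $\mathbf{(S1)}$, $F(\tau\phi_1)$ is constant for small $\tau$ of one sign. Under $\mathbf{(S2)}$, let $v$ be an eigenfunction for $b$, compactly supported if $s_0>0$. There is $u\in X$ with $u\ge s_0+|v|$ on $\{v\ne0\}$, namely a large multiple of $\phi_1$. Then $F(u+\tau v)=F(u)$ for $|\tau|\le1$.
\end{proof}

In the rest of this section we assume that $F$ is constant on no segment.

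\subsection{Properness and the image of $F$}

\begin{lemma}\label{proper}
If $-Lu_j=f_{\sigma_j}(u_j)+g_j$, where $u_j\in X$, $\sigma_j\ge1$ and $(g_j)$ is bounded in $Y$, then $(u_j)$ is bounded in $X$. The map $F$ is proper.
\end{lemma}

\begin{proof}
Otherwise, by (F4), $\|u_j\|_\infty\to\infty$ along a subsequence, and $u_j/\|u_j\|_\infty$ converges uniformly to some $u\ne0$ with $-Lu=f_\infty(u)\ge au$. Since $a<\lambda_1$, we get $u\ge0$. Then $-Lu=bu$, contradicting $b>\lambda_1$. Properness follows from this bound, the compactness of $X\subset C_0$, and the identity $u=G(f(u)-au+F(u))$.
\end{proof}

\begin{lemma}\label{image}
If $F(\bar u)\ge g$, then $g$ has a preimage $u\le\bar u$. Moreover,
$$
F(X)=\{z+t\phi_1:z\in Z,\ t\le T(z)\}
$$
for a continuous concave function $T:Z\to\RR$.
\end{lemma}

\begin{proof}
The function $f(s)-as$ is nondecreasing. So the sequence $u_0=\bar u$, $u_{j+1}=G(f(u_j)-au_j+g)$ is nonincreasing, and $F(u_j)\ge g$. For a fixed $\lambda\in(a,\lambda_1)$ we have $(-L-\lambda)u_j\ge g-M$, so the sequence is bounded below. It converges to a preimage of $g$.

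Let $T(z)=\sup\{t:z+t\phi_1\in F(X)\}$. Testing the equation with $\phi_1^*$ and using $f(s)\ge\lambda_1s-M$, we get $T(z)<\infty$. Next, choose $M$ with $f(s)\le as+M$ for $s\le1$. For very negative $t$, the function
$$
\bar u=G(z+M)+\frac{t}{\lambda_1-a}\phi_1
$$
is at most $1$, since $G(z+M)\in C_0$. Then $F(\bar u)\ge z+t\phi_1$, so $T(z)>-\infty$.

The set $F(X)$ is closed, by properness. It is convex, by the first statement and the inequality $F(\theta u+(1-\theta)\tilde u)\ge\theta F(u)+(1-\theta)F(\tilde u)$ for $\theta\in[0,1]$. So $F(X)$ has the stated form, and $T$ is concave, finite and upper semicontinuous on a Banach space. Such a function is continuous.
\end{proof}

\subsection{The two sheets}

The {\it index} of an isolated preimage of $g$ is its Leray-Schauder index as a zero of the map $u\mapsto u-G(f(u)-au+g)$ in $C_0$.

\begin{prop}\label{count}
The point $g=z+t\phi_1$ has exactly one preimage if $t=T(z)$. If $t<T(z)$, it has exactly two, with indices $1$ and $-1$.
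\end{prop}

\begin{proof}
Suppose $g$ has two preimages $u$ and $u+v$, with $v>0$. Set $V=f[u,u+v]$ and $V_0=f[u,u+v/2]\le V$. These potentials differ, for otherwise $F$ would be constant on a segment. Hence $\lambda_1(L+V_0)>\lambda_1(L+V)=0$, and $w=(-L-V_0)^{-1}\phi_1$ is positive and belongs to $C^1(\overline\Omega)$. By the Hopf lemma, $\epsilon w\le v/2$ for some $\epsilon>0$. By convexity,
$$
F(u+\epsilon w)\ge F(u)+\epsilon(-L-V_0)w=g+\epsilon\phi_1 .
$$
So $t<T(z)$ by Lemma \ref{image}. This proves the first statement.

Now let $t<T(z)$, let $\bar u$ be the preimage of $z+T(z)\phi_1$, and let $u\le\bar u$ be a preimage of $g$. With $v=\bar u-u$ and $V=f[u,\bar u]$, we have $(-L-V)v=(T(z)-t)\phi_1$. Thus $v\ge\epsilon\dist(\cdot,\partial\Omega)$ for some $\epsilon>0$. Testing with the principal eigenfunction of the adjoint of $L+V$ gives $\lambda_1(L+V)>0$.

Suppose that $w\in C_0$ is small and that, for some $\tau\in[0,1]$,
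$$
w=\tau G\big(f(u+w)-f(u)-aw\big).
$$
By (F4), $w$ is small in $C^1(\overline\Omega)$, so $|w|\le v$ and $f[u,u+w]\le V$. Then $w$ lies in the kernel of $L+a+\tau(f[u,u+w]-a)$. The potential here is at most $V$, so $w=0$. Therefore $u$ has index $1$.

The degree on a large ball is zero, as we see by raising $t$ to $T(z)+1$ and using Lemma \ref{proper}. So there is another preimage. By Proposition \ref{segments} there is only one other, and its index is $-1$.
\end{proof}

\begin{prop}\label{fold}
$F$ is a global fold, with the additional properties stated in Theorem \ref{main}.
\end{prop}

\begin{proof}
For $g\in F(X)$, let $u_-(g)\le u_+(g)$ be its preimages. We show that $u_\pm:F(X)\to X$ are continuous. Let $g_j\to g$. By properness, the sequences $u_\pm(g_j)$ are precompact and their limit points are preimages of $g$. This suffices if $g$ has one preimage. If it has two, both have nonzero index. So for large $j$ the point $g_j$ has a preimage uniformly close to each of them, and these must be $u_-(g_j)$ and $u_+(g_j)$, in the same order.

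Define
$$
\Phi_1(z,\pm t)=u_\pm\big(z+(T(z)-t)\phi_1\big)\quad(t\ge0),\qquad\Phi_2(z+t\phi_1)=(z,t-T(z)).
$$
The map $\Phi_2$ is a homeomorphism, $\Phi_1$ is a continuous bijection from $Z\times\RR$ onto $X$, and \eqref{normal} holds. By \eqref{normal}, $\Phi_1$ is proper, so it is a homeomorphism too.

Suppose that $b$ is not an eigenvalue. The functions $U_\pm=\Phi_1(z,\pm\sigma)/\sigma$ solve
$$
-LU_\pm=f_\sigma(U_\pm)-\phi_1+\frac{z+T(z)\phi_1}{\sigma}.
$$
By Lemma \ref{proper} and \eqref{blow}, every sequence $\sigma\to\infty$ has a subsequence along which $U_\pm$ converge in $X$ to solutions of $-LU=f_\infty(U)-\phi_1$. By Proposition \ref{segments}, applied to $f_\infty$, the only solutions are $-\phi_1/(\lambda_1-a)$ and $\phi_1/(b-\lambda_1)$.

If the two limits were equal, the potentials $f[\sigma U_-,\sigma U_+]$ would converge pointwise to $a$ or to $b$. Along a further subsequence, $(U_+-U_-)/\|U_+-U_-\|_\infty$ would then converge to a nonnegative eigenfunction of $-L$ with eigenvalue $a$ or $b$, which is impossible. Since $U_-\le U_+$, we obtain \eqref{asym}.
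\end{proof}

\section{Points with many preimages}\label{sec:many}

In this section $f$ is any Lipschitz function with $a<b$.

\subsection{A relaxation principle}

For $\xi\in\RR^N$, let $\CC_f(\xi)\subset\RR^N$ be the closed convex hull of the vectors
$$
\big(f(s+\xi_j)-f(s)\big)_{j=1}^N,\qquad s\in\RR .
$$
Scalar operators act on vector functions componentwise.

\begin{prop}\label{relax}
Let $w^0\in X^N$, let $\eta>0$, and let $q$ be a potential for which $L+q$ is invertible. For $w\in C_0^N$ set
$$
y_w=-Lw^0+q\,(w-w^0).
$$
There is $\delta>0$, independent of $f$, with the following property. Suppose that
\begin{equation}\label{hull}
\dist\big(y_w(x),\CC_f(w(x))\big)\le\delta\quad\mbox{for a.e. }x,\qquad\mbox{whenever }\|w-w^0\|_\infty\le\eta .
\end{equation}
Then there are $u\in C_c^\infty(\Omega)$ and $w\in X^N$ such that $\|w-w^0\|_\infty\le\eta$ and $F(u+w_j)=F(u)$ for $j=1,\dots,N$.
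\end{prop}

\begin{proof}
The operator $R=(-L-q)^{-1}$ is compact from $Y^N$ to $C_0^N$. Let $\|R\|$ be its norm between these spaces, and choose $\delta$ so that $\delta'=\delta|\Omega|^{1/p}$ satisfies $4\|R\|\delta'\le\eta$. For measurable $u$ put $\NN_u(w)=(f(u+w_j)-f(u))_{j=1}^N$. This expression is pointwise Lipschitz in $(u,w)$, and $|\NN_u(w)|\le C|w|$. Note that
\begin{equation}\label{fix}
R\big(\NN_u(w)-qw\big)=w^0+R\big(\NN_u(w)-y_w\big).
\end{equation}
For $\|w-w^0\|_\infty\le\eta$, the left-hand side is bounded in $X^N$ by a constant $C_1\ge\|w^0\|_{X^N}$ independent of $u$. Let $\WW$ be the closure in $C_0^N$ of
$$
\{w\in X^N:\|w-w^0\|_\infty\le\eta,\ \|w\|_{X^N}\le C_1\}.
$$
This set is compact and convex. It suffices to find a map $U:\WW\to C_c^\infty(\Omega)$, continuous with values in $Y$, such that
\begin{equation}\label{goal}
\big\|R\big(\NN_{U(w)}(w)-y_w\big)\big\|_\infty\le\eta\qquad\mbox{for all }w\in\WW .
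\end{equation}
Indeed, by \eqref{fix}, the map $w\mapsto R(\NN_{U(w)}(w)-qw)$ then sends $\WW$ continuously into itself. By Schauder's theorem it has a fixed point, and this satisfies $-Lw_j=f(u+w_j)-f(u)$ with $u=U(w)$.\smallskip

\noindent{\bf Step 1:} Convex combinations.

Fix $w\in\WW$ and $\psi\in L^{p'}(\Omega)^N$. By \eqref{hull},
$$
\int_\Omega\psi\cdot y_w\le\delta'\|\psi\|_{p'}+\int_\Omega\sup_{s\in\mathbb{Q}}\psi\cdot\NN_s(w)
=\delta'\|\psi\|_{p'}+\sup_{u\in L^\infty}\int_\Omega\psi\cdot\NN_u(w).
$$
The equality follows by maximizing pointwise over finitely many values of $s$ and using monotone convergence. By the Hahn-Banach theorem, the distance in $Y^N$ from $y_w$ to the convex hull of $\{\NN_u(w):u\in L^\infty\}$ is at most $\delta'$. A convex combination which is within $3\delta'/2$ of $y_w$ remains within $2\delta'$ for all nearby $w$. A partition of unity on $\WW$ thus gives $u_1,\dots,u_m\in L^\infty(\Omega)$ and continuous $\theta_i:\WW\to[0,1]$, with sum $1$, such that
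$$
\Big\|\sum_{i=1}^m\theta_i(w)\NN_{u_i}(w)-y_w\Big\|_{Y^N}\le2\delta'\qquad\mbox{for all }w\in\WW .
$$

\noindent{\bf Step 2:} Oscillation.

Divide $[0,1)$ into consecutive intervals $I_i(w)$ of lengths $\theta_i(w)$. Set $U_k(w)(x)=u_i(x)$ when the fractional part of $kx_1$ lies in $I_i(w)$. Each $U_k:\WW\to Y$ is continuous. If $w_k\to w$ in $\WW$, then $\NN_{U_k(w_k)}(w_k)$ converges weakly in $Y^N$ to $\sum_i\theta_i(w)\NN_{u_i}(w)$. Since $R$ and $\WW$ are compact, for large $k$ the map $U_k$ satisfies \eqref{goal} with $3\|R\|\delta'$ in place of $\eta$.\smallskip

\noindent{\bf Step 3:} Smoothing.

Cutting off and mollifying gives bounded linear operators $P_l$ on $Y$, with values in $C_c^\infty(\Omega)$, which converge strongly to the identity. The convergence is uniform on the compact set $U_k(\WW)$. So $U=P_lU_k$ satisfies \eqref{goal} for large $l$.
\end{proof}

We shall apply Proposition \ref{relax} with the following potential $q$. Let $(L+V)v=0$, with $v\ne0$ and $V$ interior. Changing $V$ on $\{v=0\}$, we may assume that it equals there a constant $\mu\in(a,b)$ which is not an eigenvalue. Set
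\begin{equation}\label{q}
S_\kappa=\{|v|>\kappa\},\qquad q=\mu\ \mbox{ on }S_\kappa,\qquad q=V\ \mbox{ on }\Omega\setminus S_\kappa .
\end{equation}
As $\kappa\to0$ we have $q\to\mu$ in $L^p(\Omega)$. Since $X\subset L^\infty(\Omega)$, the operator $L+q$ is invertible for small $\kappa$. We always take $\kappa$ so small that this holds and $S_\kappa$ is not empty.

\subsection{Nonconvex nonlinearities}

\begin{prop}\label{nonconvex}
Suppose that $f$ is neither convex nor concave, and that $L+V$ has a nontrivial kernel for some interior $V$. Then some $g\in L^\infty(\Omega)$ has three preimages.
\end{prop}

\begin{proof}
Let $v\ne0$ be in the kernel, and let $q$ be as in \eqref{q}. Let $[a',b']\subset(a,b)$ contain the values of $V$. Choose a mollification $k$ of $f$ such that $k''$ changes sign, $\inf k'<a'$ and $\sup k'>b'$. Since $k$ is an average of translates of $f$, we have $\CC_k(\xi)\subset\CC_f(\xi)$.

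We claim that the segment $J=[a',b']\times\{0\}$ lies in the interior of the convex hull of the curve $P(s)=(k'(s),k''(s)/2)$. If not, there are $\lambda\in[a',b']$ and $(c_1,c_2)\ne0$ with $c_1(k'-\lambda)+c_2k''\ge0$ on $\RR$. Here $c_1\ne0$, because $k''$ changes sign. The bounded function $h=c_1(k'-\lambda)$ satisfies $h+\nu h'\ge0$ with $\nu=c_2/c_1$. Hence
$$
h(s)=\int_0^\infty e^{-r}(h+\nu h')(s-\nu r)\,dr\ge0,
$$
which is false, since $k'-\lambda$ changes sign. This proves the claim. By compactness, the convex hull of finitely many points $P(s_i)$ contains the $2\epsilon$-neighborhood of $J$, for some $\epsilon>0$.

For $\xi\in\RR^2$ with $0,\xi_1,\xi_2$ distinct, consider the linear isomorphism
$$
D_\xi y=\Big(\frac{y_1}{\xi_1},\ \frac{y_2/\xi_2-y_1/\xi_1}{\xi_2-\xi_1}\Big).
$$
It takes $(k(s_i+\xi_j)-k(s_i))_{j=1,2}$ to a first and a second divided difference of $k$. This pair is within $\epsilon$ of $P(s_i)$ if $|\xi|\le r_0$, for a small $r_0>0$. Therefore, for such $\xi$,
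\begin{equation}\label{dd}
\dist(D_\xi y,J)<\epsilon\quad\Longrightarrow\quad y\in\CC_f(\xi).
\end{equation}
In particular, $\lambda\xi\in\CC_f(\xi)$ for $\lambda\in[a',b']$. By continuity, this last inclusion holds for all $|\xi|\le r_0$.

Take $w^0=(rv,-rv)$, with $r>0$ so small that $\|w^0\|_\infty\le r_0/2$, and let $\eta\le r_0/2$. Then $y_w=Vw+(q-V)(w-w^0)$. Outside $S_\kappa$ we have $y_w=Vw\in\CC_f(w)$. On $S_\kappa$, for small $\eta$, the numbers $0,w_1(x),w_2(x)$ are uniformly separated, and $D_wy_w=(V,0)+O(\eta)$. By \eqref{dd}, condition \eqref{hull} holds for small $\eta$. Proposition \ref{relax} gives three distinct preimages $u$, $u+w_1$, $u+w_2$ of the bounded function $F(u)$.
\end{proof}

\subsection{Convex nonlinearities}

\begin{prop}\label{convex}
Suppose that $f$ is convex and that there is a nodal pair with an interior potential. Then for every $N$ some $g\in L^\infty(\Omega)$ has more than $N$ preimages.
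\end{prop}

\begin{proof}
By Lemma \ref{reduce}, we may take the pair $(V,v)$ to be reduced, with $\mu\in(a,b)$. Each nonzero $\psi\in\KK(V)$ takes both signs on $S$. The unit sphere of $\KK(V)$ is compact, so the same is true on $S_\kappa$ for small $\kappa$. Fix such a $\kappa$, and let $q$ be as in \eqref{q}.

Consider the convex set of bounded functions $\rho$ which vanish outside $S_\kappa$ and have positive essential infimum on $S_\kappa$. One of them annihilates $\KK(V)$. Otherwise, separation in $\KK(V)^*$ would give a nonzero $\psi\in\KK(V)$ which is nonnegative on $S_\kappa$. For this $\rho$, let $\zeta\in X$ solve $(-L-V)\zeta=\rho$, and set
$$
w_j^0=jv+\epsilon j^2\zeta,\qquad j=1,\dots,N .
$$
The components of $y_w$ are then
$$
y_j=Vw_j+\epsilon j^2\rho+(q-V)(w_j-w_j^0).
$$
We also set $w_0=y_0=0$.

We claim that, for suitable $\epsilon,\eta>0$ and all $w$ with $\|w-w^0\|_\infty\le\eta$, the points $(w_j(x),y_j(x))$, $0\le j\le N$, lie for a.e.\ $x$ on the graph of a convex piecewise linear function with slopes in $[a,b]$. Outside $S_\kappa$ they lie on a line of slope $V(x)$. On $S_\kappa$, for $w=w^0$, the slopes between consecutive points are
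$$
m_j=V+\frac{\epsilon(2j+1)\rho}{v+\epsilon(2j+1)\zeta},\qquad0\le j<N,
$$
and
$$
m_{j+1}-m_j=\frac{2\epsilon\rho\,v}{\big(v+\epsilon(2j+1)\zeta\big)\big(v+\epsilon(2j+3)\zeta\big)} .
$$
Fix a small $\epsilon>0$. Uniformly on $S_\kappa$, the $m_j$ lie in a compact subset of $(a,b)$, while the differences $w_{j+1}-w_j$ and $m_{j+1}-m_j$ have the sign of $v$ and are bounded away from zero. These properties persist when $\|w-w^0\|_\infty\le\eta$ with $\eta$ small. The claim follows.

Let $M=\|w^0\|_\infty+\eta$, and let $f_\sigma$, $f_\infty$ be as in \eqref{blow}, which holds for every convex Lipschitz $f$. On $[-M,M]$, a convex piecewise linear function of $\xi$ which vanishes at $0$ and has slopes in $[a,b]$ is a convex combination of the functions $f_\infty(s+\xi)-f_\infty(s)$, $|s|\le M$. Hence
$$
\dist\big(y_w(x),\CC_{f_\sigma}(w(x))\big)\le2\sqrt N\sup_{|s|\le2M}|f_\sigma(s)-f_\infty(s)| .
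$$
For large $\sigma$, the function $f_\sigma$ therefore satisfies \eqref{hull}. Let $u$ and $w$ be given by Proposition \ref{relax} for $f_\sigma$. Then $\sigma u,\sigma(u+w_1),\dots,\sigma(u+w_N)$ are distinct preimages of the bounded function $F(\sigma u)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{many}}\label{sec:proof}

We need one more fact.

\begin{lemma}\label{kernel}
If some $g\in Y$ has exactly two preimages, then $a<b$ and $L+V$ has a nontrivial kernel for some interior $V$.
\end{lemma}

\begin{proof}
The map $F$ is not affine, so $a<b$. Suppose that $L+V$ is injective for all interior $V$. Fix $\mu\in(a,b)$, set $R=(-L-\mu)^{-1}$, and consider the following compact perturbations of the identity of $C_0$:
$$
H_\tau(u)=u-(1-\tau)R\big(f(u)-\mu u\big),\qquad\tau\in[0,1].
$$
If $H_\tau(u)=H_\tau(\tilde u)$, then $u-\tilde u\in X$ lies in the kernel of $L+(1-\tau)f[u,\tilde u]+\tau\mu$. For $\tau>0$ this potential is interior, so $H_\tau$ is injective.

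The preimages $u_1,u_2$ of $g$ are the solutions of $H_0(u)=Rg$. Take disjoint closed balls $D_i\subset C_0$ centered at $u_i$. The homotopy $H_\tau(u)-H_\tau(u_i)$ has no zeros on $\partial D_i$, and it equals $u-u_i$ at $\tau=1$. So $H_0-Rg$ has degree $1$ on both balls. The same is then true of $H_\tau-Rg$ for small $\tau>0$, which contradicts injectivity.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} The implication (i)$\Rightarrow$(ii) is clear. The implication (iii)$\Rightarrow$(i) and the additional statements follow from Proposition \ref{fold} and the symmetry $u\mapsto-u$.

Assume (ii). Then $F$ is constant on no segment. By Lemma \ref{kernel}, $(L+V)v=0$ for some interior $V$ and some $v\ne0$. By Proposition \ref{nonconvex}, $f$ is convex or concave, and we may assume it is convex. By Proposition \ref{convex}, no nodal pair has an interior potential. In particular $v$ does not change sign, so $\lambda_1(L+V)=0$, and (F1) gives
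$$
a<\essinf V\le\lambda_1\le\esssup V<b .
$$
Finally, $b\le B(a)$ by \eqref{crit}.\qed\medskip

\noindent{\bf Proof of Theorem \ref{many}.} Statement (i) follows from \eqref{crit}, Proposition \ref{convex} and the symmetry $u\mapsto-u$. Statement (ii) is Proposition \ref{nonconvex} with $V=\lambda_1$.\qed

\end{document}
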